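\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bd}{\bm{d}}
\newcommand{\be}{\bm{e}}
\newcommand{\bh}{\bm{h}}
\newcommand{\br}{\bm{r}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bzero}{\bm{0}}
\newcommand{\bone}{\bm{1}}
\newcommand{\EPA}{\ensuremath{\exists\mathrm{PA}}}
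\newcommand{\BEPA}{\ensuremath{\exists^{\le}\mathrm{PA}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lcm}{lcm}

\title{Sharp bounds on quantifier elimination for Presburger arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been known since 2024 that a block of existential quantifiers can be
eliminated from a Presburger formula of size $N$ in time $2^{N^{O(1)}}$. We
lower this to $2^{N+o(N)}$ and show that output size $\Omega(2^N)$ cannot be
avoided. We also settle the underlying question about parametric integer
programming in every fixed dimension $n$. For a matrix $A$ with $\ell>n$ rows
and subdeterminants bounded by $\Delta$, the number of affine maps of $\bb$
needed to solve $A\bx\le\bb$ for all $\bb$ is, in the worst case,
$\Theta(\ell^n\Delta(\log 2\Delta)^{\min(n,\ell-n)-1})$. Finally, for every
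fixed $k\ge2$, eliminating $k$ quantifier blocks costs
$2^{2^{\Theta((N/\log N)^{k-1})}}$ if the output has unary constants. With
binary constants, singly exponential output exists for $k\ge2$ if and only if
$\NP$ has Boolean formulas of quasi-polynomial size.
\end{abstract}

\section{Introduction}

The first-order theory of $\langle\Z;+,<,0,1\rangle$, known as Presburger
arithmetic, has quantifier elimination once congruences modulo constants are
added to the language~\cite{Pre29}. Elimination takes triply exponential time
in general~\cite{Coo72,Opp78}, and doubly exponential time for a fixed number
of quantifier blocks~\cite{RL78,Wei90}. For a single block, singly exponential
procedures were found in 2024 by Haase, Krishna, Madnani, Mishra and
Zetzsche~\cite{HKMMZ24} and, independently, by Chistikov, Mansutti and
Starchak~\cite{CMS24}. Later work on parametric formulas~\cite{MS25} and on
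functional synthesis~\cite{ABCZ25} builds on them. However, the exponent
remained undetermined. To eliminate $n$ variables, both procedures guess at
least $n$ numbers, each of which can be as large as a subdeterminant $\Delta$
of the coefficient matrix. In a formula of size $N$, both $n$ and $\log\Delta$
can be almost linear in $N$, so the resulting exponent is at least nearly
quadratic. The lower bound in \cite[Sec.~6]{HKMMZ24} is $2^{\Omega(\sqrt N)}$.

Our main result closes this gap: the cost of eliminating one block is
$2^{N+o(N)}$, and the leading constant in the exponent is optimal. The reason
is that the guessed numbers need not be large simultaneously. If $A\bx\le\bb$
has an integral solution, then it has one that is determined by its slacks in
$n$ of the inequalities, and the \emph{product} of these slacks, each increased
by one, is at most $n!\,\Delta$. This replaces $\Delta^{O(n)}$ cases by about
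$\Delta\log^{n-1}\Delta$ cases. We prove that the logarithmic factor is needed,
even if arbitrary affine maps of $\bb$ may be used as solutions. We then
determine the cost of eliminating any fixed number of blocks.

Several ingredients come from earlier work. Substituting affine maps of the
right-hand side is the method of~\cite{HKMMZ24}. Maps given by a basis and a
vector of slacks also occur in the theory of group relaxations~\cite{HT99}.
Product bounds go back to Gomory's corner polyhedra~\cite{Gom69}. For vertices
of integer hulls in standard form, Aliev, Averkov, Jones and
Oertel~\cite[Thm.~3]{AAJO26} derived such a bound from the theorems of
Minkowski and Vaaler, following Aliev, Celaya and Henk~\cite{ACH23}.
Lemma~\ref{lem:product} is a version of their bound, and we claim no novelty for
its proof. Reflecting a lattice point through an extreme solution is a
classical device, see~\cite{CHKM92}. The sources of the techniques for several
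blocks are given in Section~\ref{sec:blocks}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and use $\log$ for the binary logarithm. The rows
of $A\in\Z^{\ell\times n}$ are $\ba_1^\top,\dots,\ba_\ell^\top$. For
$I\subseteq[\ell]$, the restrictions to the rows in $I$ are denoted by $A_I$
and $\bb_I$. We call $I$ a \emph{basis} if $A_I$ is square and invertible. Let
$\Delta(A)$ be the largest absolute value of a subdeterminant of $A$. By
Hadamard's inequality, a determinant is bounded by the product of the $1$-norms
of its rows.

For $X\ge1$, let $H_n(X)$ be the number of $\bw\in\Z_{\ge1}^n$ with
$w_1\cdots w_n\le X$. We use the classical estimate
\begin{equation}\label{eq:H}
  H_n(X)\le X\,\frac{(n-1+\ln X)^{n-1}}{(n-1)!}.
\end{equation}
To see it, sum over $w_n$ first. This gives
$H_n(X)\le X\sum 1/(w_1\cdots w_{n-1})$, the sum being over
$w_1\cdots w_{n-1}\le X$. If $\eta_w\le 1+\ln w$ is the $w$-th harmonic number,
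each summand is the volume of the box $\prod_i(\eta_{w_i-1},\eta_{w_i}]$. These
boxes are disjoint and lie in the simplex
$\{\bu\ge\bzero\mid \sum_i u_i\le n-1+\ln X\}$.

\paragraph{Presburger arithmetic}
Atoms are \emph{inequalities} $f(\bx)\le c$ and \emph{congruences}
$f(\bx)\equiv c\pmod m$, where $f$ is a homogeneous linear form with integer
coefficients, $c\in\Z$ and $m\ge1$. Equations and strict inequalities are
abbreviations. A formula is a word over a fixed finite alphabet, with all
numbers in binary, and its \emph{size} is the length of this word. Its
\emph{unary size} is the length when coefficients, constants and moduli are
written in unary. Since $t$ distinct words have total length $\Omega(t\log t)$,
a formula of size $N$ contains $O(\nu)$ distinct variables and atoms, where
throughout
\[ \nu=N/\log N. \]

\paragraph{Fragments with a fixed number of blocks}
A $\Sigma_k$-formula is a prenex formula with at most $k$ alternating blocks of
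quantifiers, starting with an existential block. The class $\Pi_k$ is dual. We
write \EPA{} for $\Sigma_1$. Formulas may have any number of free variables.

\paragraph{Bounded existential formulas}
The logic \BEPA{} was introduced in~\cite{HKMMZ24}. Its formulas have the shape
$\exists^{\le k_1}z_1\cdots\exists^{\le k_s}z_s\colon\psi$, where $z_i$ ranges
over the integers in $[-k_i,k_i]$. The formula $\psi$ is quantifier-free in the
free variables $\by$, but its coefficients, constants and moduli may be
polynomials in $\bz$. We consider formulas in which $\psi$ is given as
$\gamma(\bz)\wedge\psi'(\bz,\by)$. The number of $\bz$ within the bounds that
satisfy the \emph{guard} $\gamma$ is the \emph{width} of the formula.
Substituting these $\bz$ turns a formula of width $w$ into a quantifier-free
disjunction with $w$ disjuncts.

\section{Main results}

The following strengthens Theorem~3.1 and Corollary~3.2 of~\cite{HKMMZ24}.

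\begin{theorem}\label{thm:main}
From an \EPA{} formula of size $N$ one can construct, in polynomial time, an
equivalent \BEPA{} formula of width $2^{N+O(N\log\log N/\log N)}$. An
equivalent quantifier-free formula can be computed in time $2^{N+o(N)}$, and in
time $2^{O(N)}$ if its numbers are to be written in unary.
\end{theorem}

If one prefers to count each variable as a single letter, the same proof gives
$2^{O(N)}$ throughout. The construction also has good bounds in the individual
parameters. By an \emph{instance} of $\varphi(\bx,\by)$ we mean a
quantifier-free formula saying that a given affine function of $\by$ is
integral and satisfies $\varphi$ in place of $\bx$.

\begin{corollary}\label{cor:param}
Let $\varphi(\bx,\by)$ be a Boolean combination of $\ell$ inequalities in which
the $n$ variables $\bx$ have coefficients of absolute value at most $a\ge2$.
Then $\exists\bx\colon\varphi$ is equivalent to a disjunction of
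$(n\ell a)^{O(n)}$ instances of $\varphi$. For fixed $n$, it suffices to take
$O(\ell^na^n\log^{n-1}a)$ instances.
\end{corollary}

For comparison, bounding each guessed number separately leads to a factor
$a^{\Theta(n^2)}$. Neither the base $2$ in Theorem~\ref{thm:main} nor the
exponent of $a$ in Corollary~\ref{cor:param} can be improved, whatever the form
of the output.

\begin{theorem}\label{thm:lower}
For every large $N$, there is an \EPA{} formula of size at most $N$ all of
whose quantifier-free equivalents have $\Omega(2^N)$ atoms. For all $n,a\ge2$,
there is a conjunction of $2n$ inequalities, with $n$ existentially quantified
variables and coefficients bounded by $a$, all of whose quantifier-free
equivalents have $\Omega(a^n)$ atoms.
\end{theorem}

\paragraph{Decision problems}
In~\cite{HKMMZ24}, upper bounds are obtained by running an $\NP$ or
$\mathsf{coNP}$ algorithm on the output of quantifier elimination. With
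Theorem~\ref{thm:main}, all these bounds get a linear exponent. Thus truth of
$\Sigma_2$-sentences is in $\mathsf{NTIME}(2^{O(N)})$. Whether an \EPA{}
formula is monadically decomposable, and whether it defines a
well-quasi-ordering, are in $\mathsf{coNTIME}(2^{O(N)})$, since both problems
are in $\mathsf{coNP}$ for quantifier-free formulas~\cite{HLRW20,BGLZ24}.

\paragraph{Parametric integer programming}
A set $\mathcal F$ of affine maps $\R^\ell\to\R^n$ \emph{solves}
$A\in\Z^{\ell\times n}$ if the following holds for every $\bb\in\Z^\ell$:
if $A\bx\le\bb$ has an integral solution, then $f(\bb)$ is an integral solution
for some $f\in\mathcal F$. Let $F(n,\ell,\Delta)$ be the least number such that
every $A\in\Z^{\ell\times n}$ of rank $n$ with $\Delta(A)\le\Delta$ is solved
by that many maps. The main technical result of Haase et
al.~\cite[Prop.~4.1]{HKMMZ24} gives $F\le(n\Delta)^{O(n\ell)}$, and their proof
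gives $F\le\binom{\ell}{n}(2n\Delta^2+1)^n$. We determine the order of $F$.

\begin{theorem}\label{thm:pip}
For all $\ell>n\ge1$ and $\Delta\ge1$, with implied constants depending only
on $n$,
\[ F(n,\ell,\Delta)=\Theta\bigl(\ell^n\,\Delta\,(\log2\Delta)^{\min(n,\ell-n)-1}\bigr). \]
\end{theorem}

\paragraph{Several blocks}
Weispfenning~\cite{Wei97} claimed a doubly exponential lower bound for one
block with unary output, which was refuted in~\cite{HKMMZ24}. Such a bound does
hold from two blocks on, and it can be matched at each level.

\begin{theorem}\label{thm:blocks}
Fix $k\ge2$. Every $\Sigma_k$-formula of size $N$ can be converted in time
$2^{2^{O((N/\log N)^{k-1})}}$ into an equivalent quantifier-free formula with
numbers in unary. For every large $N$, there is a $\Sigma_k$-formula of size at
most $N$ all of whose quantifier-free equivalents have unary size
$2^{2^{\Omega((N/\log N)^{k-1})}}$.
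\end{theorem}

For binary output and $k\ge2$, our lower bound is conditional. Part~(ii) of the
next theorem shows that removing the condition would separate $\NP$ from
non-uniform $\mathsf{NC}^1$. Here \emph{quasi-polynomial} means
$2^{(\log s)^{O(1)}}$ on inputs of length $s$.

\begin{theorem}\label{thm:binary}
Fix $k\ge2$.
\begin{enumerate}
\item[(i)] Suppose that for some $\varepsilon>0$ and all large $v$, Boolean
formulas for $3$-colourability of $v$-vertex graphs need size
$2^{v^\varepsilon}$. Then the lower bound of Theorem~\ref{thm:blocks} also
holds with binary numbers.
\item[(ii)] All $\Sigma_k$-formulas have quantifier-free equivalents of size
$2^{N^{O(1)}}$ if and only if every language in $\NP$ has Boolean formulas of
quasi-polynomial size.
\end{enumerate}
\end{theorem}

\section{Quantifier elimination}\label{sec:qe}

Let $\Phi(\by)=\exists\bx\colon\varphi(\bx,\by)$ with $\varphi$ quantifier-free
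and $\bx=(x_1,\dots,x_n)$. We list the distinct inequalities of $\varphi$,
together with $x_1\le0,\dots,x_n\le0$, as the rows of a system
$A\bx\le\bt(\by)$. Here $A\in\Z^{\ell\times n}$ has rank $n$, and $\bt$ is an
affine map with integer coefficients. Let $\Lambda$ be the lattice of all
$\bh\in\Z^n$ that satisfy $\bc^\top\bh\equiv0\pmod m$ for every congruence of
$\varphi$, where $m$ is its modulus and $\bc$ holds its coefficients of $\bx$.
The index $\mu$ of $\Lambda$ in $\Z^n$ is at most the product of the moduli of
these congruences. Put
\[ \kappa=\min\Bigl\{n!,\ \tbinom{\ell}{n}^{1/2}\Bigr\},\qquad
   \omega(r)=\begin{cases} r+1&\text{if } r\ge0,\\ -r&\text{if } r<0.\end{cases} \]
A \emph{candidate} is a pair $(I,\br)$ of a basis $I$ and a vector $\br\in\Z^I$
such that
\begin{equation}\label{eq:cand}
  \prod_{i\in I}\omega(r_i)\le\kappa\,\mu\,|\det A_I|.
\end{equation}
Its \emph{test term} is $A_I^{-1}(\bt_I(\by)-\br)$. The procedure rests on the
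following fact.

\begin{proposition}\label{prop:test}
If $\Phi(\by)$ holds, then the test term of some candidate is an integral
vector $\bx$ with $\varphi(\bx,\by)$.
\end{proposition}

We first derive the upper bounds from it. Write a test term as $(E\by+\be)/q$,
where $q=|\det A_I|$ and $E,\be$ are integral. For any integral triple
$(E,\be,q)$ with $q\ge1$, define $\varphi_{E,\be,q}(\by)$ as follows. Multiply
each atom of $\varphi$ by $q$, including its modulus if it has one. Replace
$q\bx$ by $E\by+\be$, and conjoin the $n$ congruences
$E\by+\be\equiv\bzero\pmod q$. This is an instance of $\varphi$, so it implies
$\Phi$. Proposition~\ref{prop:test} therefore gives
\begin{equation}\label{eq:qe}
  \Phi(\by)\iff\bigvee\varphi_{E,\be,q}(\by)
\end{equation}
whenever the disjunction includes the triples of all candidates.

\paragraph{Proof of Corollary~\ref{cor:param}}
Here $\mu=1$, the matrix $A$ has at most $\ell+n$ rows, and
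$\Delta(A)\le(na)^n$. Since $\omega$ is two-to-one, there are at most
$2^n\binom{\ell+n}{n}H_n((n^2a)^n)$ candidates. Both claims follow
from~\eqref{eq:H}.\qed

\paragraph{Proof of Theorem~\ref{thm:main}}
Let $\Phi$ have size $N$, so that $n,\ell=O(\nu)$. A summand $cx_j$ written
with $s$ letters has $1+|c|\le2^s$. Hence an inequality written with $s$
letters yields a row of $1$-norm at most $2^s$. Likewise, a congruence with $s$
letters has modulus at most $2^s$. The added rows have norm $1$, and distinct
atoms occupy disjoint parts of $\Phi$. Hadamard's inequality thus gives
\[ \mu\,\Delta(A)\le2^N. \]
As $\kappa\le2^\ell$, the numbers $k_i=\lfloor\log\omega(r_i)\rfloor$ of a
candidate satisfy $\sum_{i\in I}k_i\le K:=N+\ell$.

We encode a candidate by
\begin{itemize}
\item $\ell$ bits for $I$, and $n$ bits telling which $r_i$ are negative;
\item each $k_i$, in a prefix code with at most $2\log(k_i+1)+1$ bits;
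\item the $k_i$ binary digits of each $\omega(r_i)$ that follow its leading one.
\end{itemize}
By concavity, the second item takes at most $n+2n\log(1+K/n)$ bits. This
expression increases with $n$, so it is $O(\nu\log\log N)$. After padding, all
codes have the same length $L=N+O(\nu\log\log N)$.

Given a string of length $L$, we can check in polynomial time whether it
encodes a basis $I$ and a vector $\br$ with $\sum k_i\le K$. If so, we compute
the corresponding triple $(E,\be,q)$, and otherwise we return $(0,\bzero,1)$.
Running through all strings produces a disjunction~\eqref{eq:qe} in time
$2^LN^{O(1)}$. The entries of $qA_I^{-1}$ are subdeterminants of $A$ up to
sign, and $|r_i|\le2^{K+1}$. So all numbers in the output are $2^{O(N)}$, which
gives the bound for unary output.

For the \BEPA{} formula, construct a polynomial-size circuit of NAND gates that
computes $(E,\be,q)$ from the $L$ input bits. Each output number is represented
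as a difference of two binary numbers. Introduce a variable $z_g$, bounded by
$1$, for every input and every gate $g$. The guard $\gamma$ states that all
$z_g$ are non-negative, and that $z_g=1-z_{g'}z_{g''}$ for each gate $g$ with
predecessors $g',g''$. It has exactly $2^L$ solutions. The entries of $E$,
$\be$ and $q$ are linear polynomials in $\bz$. Hence
$\exists^{\le1}\bz\colon\gamma\wedge\varphi_{E,\be,q}$ is a \BEPA{} formula,
and it is equivalent to $\Phi$ by~\eqref{eq:qe}.\qed

\subsection{Solutions with a small product of slacks}

\subsubsection{Geometry of numbers}
We use two theorems on volumes. By Minkowski's theorem, a convex set
$C=-C\subseteq\R^n$ that contains no non-zero point of a lattice of determinant
$\mu$ has volume at most $2^n\mu$. By Vaaler's theorem~\cite{Vaa79}, every
$n$-dimensional linear subspace of $\R^\ell$ meets $(-1,1)^\ell$ in a set of
$n$-dimensional volume at least $2^n$.

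\begin{lemma}[cf.\ {\cite[Thm.~3]{AAJO26}}]\label{lem:product}
Let $A\in\Z^{\ell\times n}$ have rank $n$, let $\Lambda\subseteq\Z^n$ be a
lattice of index $\mu$, and let $\bw\in\Z_{\ge1}^\ell$. Suppose that
$\bh=\bzero$ is the only vector in $\Lambda$ with $|\ba_i^\top\bh|<w_i$ for all
$i$. Then there is a basis $I$ such that
\[ \prod_{i\in I}w_i\le\kappa\,\mu\,|\det A_I|, \]
and the coefficients in $\ba_i=\sum_{j\in I}\lambda_{ij}\ba_j$ satisfy
$|\lambda_{ij}|\,w_j\le w_i$ for all $i\in[\ell]$ and $j\in I$.
\end{lemma}
\begin{proof}
Let $V$ have the rows $\ba_i^\top/w_i$, and choose $I$ to maximize
$\delta=|\det V_I|=|\det A_I|/\prod_{i\in I}w_i$. Row $i$ of $V$ is a
combination of the rows of $V_I$ with coefficients $\lambda_{ij}w_j/w_i$. By
Cramer's rule and maximality, these lie in $[-1,1]$. This is the second claim.

Let $C=\{\bx\mid\|V\bx\|_\infty<1\}$. Minkowski's theorem gives
$\vol C\le2^n\mu$. By the second claim, $C$ contains
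$\{\bx\mid\|V_I\bx\|_1<1\}$, which has volume $2^n/(n!\,\delta)$. Moreover,
Vaaler's theorem and the Cauchy--Binet formula yield
\[ 2^n\le\vol C\cdot\sqrt{\det V^\top V}\le\vol C\cdot\tbinom{\ell}{n}^{1/2}\delta. \]
Thus $2^n/(\kappa\delta)\le\vol C\le2^n\mu$, which is the first claim.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:test}}
Fix $\by$ and an integral $\bx_0$ with $\varphi(\bx_0,\by)$. Let $X$ be the set
of all $\bx\in\bx_0+\Lambda$ that satisfy exactly the same rows of
$A\bx\le\bt(\by)$ as $\bx_0$. Every atom of $\varphi$ is constant on $X$, so
all points of $X$ satisfy $\varphi$. Put $\br(\bx)=\bt(\by)-A\bx$ and
$w_i(\bx)=\omega(r_i(\bx))$. On $X$, each $r_i$ is either always negative or
never negative. Hence $\bw\colon X\to\Z^\ell_{\ge1}$ is the restriction of an
injective affine map. Choose $\bv\in X$ with $\bw(\bv)$ lexicographically least.

Let $\bh\in\Lambda$ satisfy $|\ba_i^\top\bh|<w_i(\bv)$ for all $i$. By the
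definition of $\omega$, changing $r_i(\bv)$ by an integer of absolute value
below $w_i(\bv)$ does not change whether it is negative. So $\bv\pm\bh\in X$,
and $\bw(\bv+\bh)+\bw(\bv-\bh)=2\bw(\bv)$. Minimality forces
$\bw(\bv+\bh)=\bw(\bv)$, that is, $\bh=\bzero$. Lemma~\ref{lem:product} now
provides a basis $I$ for which $(I,\br_I(\bv))$ satisfies~\eqref{eq:cand}. The
test term of this candidate evaluates to $\bv$.\qed

\subsubsection{The upper bound in Theorem~\ref{thm:pip}}
In this subsection, implied constants depend on $n$. We first treat
optimization. When there are few rows, a pigeonhole argument saves logarithmic
factors.

\begin{lemma}\label{lem:opt}
Let $A\in\Z^{\ell\times n}$ have rank $n$ and $\Delta(A)\le\Delta$. Let
$\preceq$ be a translation-invariant total order on $\Z^n$. There is a set of
$O(\ell^n\Delta(\log2\Delta)^{\min(n-1,\ell-n)})$ affine maps such that,
whenever $\bb\in\Z^\ell$ and $A\bx\le\bb$ has a $\preceq$-least integral
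solution, one of the maps sends $\bb$ to this solution.
\end{lemma}
\begin{proof}
Let $\bx$ be the least solution for $\bb$. Put $\bs=\bb-A\bx$ and
$\bw=\bs+\bone$. If $\bh\in\Z^n$ and $|\ba_i^\top\bh|<w_i$ for all $i$, then
$\bx\pm\bh$ are solutions. This gives $\pm\bh\succeq\bzero$ and so
$\bh=\bzero$. Take $I$ and $\lambda_{ij}$ from Lemma~\ref{lem:product} with
$\Lambda=\Z^n$. Since $\bx=A_I^{-1}(\bb_I-\bs_I)$, it suffices to count the
pairs $(I,\bs_I)$ that arise as $\bb$ varies. We have
$\prod_{j\in I}w_j\le n!\,\Delta$, so there are at most
$\binom{\ell}{n}H_n(n!\,\Delta)$ of them. By~\eqref{eq:H}, this settles the
case $\ell-n\ge n-1$.

Now let $\ell-n<n-1$. For $i\notin I$, let $W_i$ be the largest power of two
that is at most $\min(w_i,n!\,\Delta^2)$, and put
$\sigma_i=\sum_{j\in I}\lambda_{ij}s_j$. Cramer's rule gives
$|\lambda_{ij}|\le\Delta$. Hence
$|\lambda_{ij}|w_j\le\min(w_i,n!\,\Delta^2)<2W_i$, and so $|\sigma_i|<2nW_i$.
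The \emph{type} of $\bb$ consists of $I$, the class of $\bs_I$ modulo
$A_I\Z^n$, and the numbers $W_i$ and $\lfloor\sigma_i/W_i\rfloor$ for
$i\notin I$. The number of types is at most
\[ \tbinom{\ell}{n}\,\Delta\,\bigl(4n(1+\log(n!\,\Delta^2))\bigr)^{\ell-n}. \]
It remains to show that the type determines $\bs_I$. Let $\bb$ and $\bb'$ have
the same type, and mark the data of $\bb'$ with primes. Then
$\bh=A_I^{-1}(\bs_I-\bs'_I)$ is integral. For $i\notin I$, the integer
$\ba_i^\top\bh=\sigma_i-\sigma'_i$ has absolute value below $W_i$, hence at
most $\min(s_i,s'_i)$. On $I$, the vectors $\bs-A\bh$ and $\bs'+A\bh$ equal
$\bs'_I$ and $\bs_I$, respectively. So both vectors are non-negative. This
means that $\bx+\bh$ is a solution for $\bb$, and $\bx'-\bh$ is a solution for
$\bb'$. Again $\pm\bh\succeq\bzero$, so $\bh=\bzero$.
\end{proof}

For feasibility, we turn one constraint into the objective. As $\ell>n$, we can
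write $A\bx\le\bb$ as $A'\bx\le\bb'$, $\ba^\top\bx\le b$, where $A'$ has
$\ell-1$ rows and rank $n$.

Suppose first that no $\br\in\Z^n$ satisfies $A'\br\le\bzero$ and
$\ba^\top\br<0$. Then $\ba^\top\bx$ is bounded below on every polyhedron
$A'\bx\le\bb'$. Order $\Z^n$ by comparing the vectors $(\ba^\top\bx,-A'\bx)$
lexicographically. If $A\bx\le\bb$ has an integral solution, then
$A'\bx\le\bb'$ has a least one, and it satisfies $\ba^\top\bx\le b$. So the
maps that Lemma~\ref{lem:opt} provides for $A'$ solve $A$.

Suppose next that such an $\br$ exists. Order $\Z^n$ lexicographically by
$-A'\bx$, so that the maps of Lemma~\ref{lem:opt} solve $A'$. For each of these
maps $f$, add the map $\bb\mapsto f(\bb')+(\ba^\top f(\bb')-b)\br$. If
$f(\bb')$ is an integral solution of $A'\bx\le\bb'$ that violates
$\ba^\top\bx\le b$, the new map gives an integral solution of $A\bx\le\bb$.

In both cases, the exponent of $\log2\Delta$ is
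$\min(n-1,\ell-1-n)=\min(n,\ell-n)-1$.\qed

\section{Matching lower bounds}

\subsection{Quantifier-free formulas}
For an odd prime $p$, consider
\[ \Psi_p(y,z)=\exists u\colon y\le u\wedge u\le z\wedge u\equiv0\pmod p. \]

\begin{lemma}\label{lem:prime}
Every quantifier-free equivalent of $\Psi_p$ has at least $(p-1)/2$ atoms.
\end{lemma}
\begin{proof}
Let $d=(p-1)/2$ and let $\psi$ be such an equivalent. Write the product of its
moduli as $p^eM$ with $p\nmid M$. Substitute $y=Ms$ and $z=Ms+d-1$. Then $\psi$
is true for $s$ in exactly $d$ residue classes modulo $p$, and false in the
other $d+1$ classes.

For large $s$, all inequalities are constant. The solution set of a congruence
is empty or a coset of a subgroup of $\Z$ containing $p^e\Z$. So a congruence
is constant, or it is true only within a single class modulo $p$. If $\psi$ had
fewer than $d$ atoms, there would be a true class and a false class on which
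all non-constant congruences fail. Large $s$ from these two classes give the
same values to all atoms, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The size of $\Psi_p$ is $\log p+O(1)$, so the first claim follows from
Bertrand's postulate. For the second, take a prime $p$ with $a^n/2<p<a^n$, and
write $p=\sum_{i<n}c_ia^i$ with $0\le c_i<a$. The conjunction
\[ x_2=c_{n-1}x_1\ \wedge\ \bigwedge_{i=2}^{n-1}x_{i+1}=ax_i+c_{n-i}x_1
   \ \wedge\ y\le ax_n+c_0x_1\le z \]
consists of $2n$ inequalities. Its equations say that $ax_n+c_0x_1=px_1$.
Quantifying $x_1,\dots,x_n$ existentially thus gives a formula equivalent
to $\Psi_p$.
\end{proof}

\subsection{Affine maps}
We turn to the lower bound in Theorem~\ref{thm:pip}. Implied constants again
depend on $n$. The hard systems ask for a lattice point in a box.

Let $B\in\Z^{n\times n}$ be invertible. Call $\bw\in\Z^n_{\ge1}$ \emph{free} if
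no non-zero $\bz\in B\Z^n$ has $|z_i|<w_i$ for all $i$. A \emph{task} is a pair
$(\bw,\bu)$ of integral vectors such that $\bw$ is free and $0\le u_i<w_i$ for
all $i$. An affine map $g\colon\R^n\to\R^n$ \emph{covers} this task if
$g(\bw)=\bu$. Let $G(B)$ be the least number of affine maps that cover all
tasks. Since $(\bone,\bzero)$ is a task, $G(B)\ge1$.

\begin{lemma}\label{lem:tasks}
Let $A$ consist of $t$ copies of $B$, $t$ copies of $-B$, and any number of
zero rows. Every finite set $\mathcal F$ that solves $A$ has at least
$t^nG(B)$ elements.
\end{lemma}
\begin{proof}
Fix $(j_1,\dots,j_n)\in[t]^n$. For each $i$, call row $i$ of the $j_i$-th copy
of $B$ and row $i$ of the $j_i$-th copy of $-B$ \emph{active}. Fix also a task
$(\bw,\bu)$. Consider the right-hand sides $\bb=A\bx+\bs$, where $\bx\in\Z^n$
is arbitrary and
\begin{itemize}
\item $\bs$ equals $\bu$ on the active rows of $B$;
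\item $\bs$ equals $\bw-\bone-\bu$ on the active rows of $-B$;
\item the other entries of $\bs$ are arbitrary natural numbers.
\end{itemize}
Since $\bw$ is free, $\bx$ is the only integral solution for $\bb$. So some
$f\in\mathcal F$ satisfies $f(A\bx+\bs)=\bx$.

For each $f$, this is an affine condition on $\bx$ and the inactive entries of
$\bs$. Finitely many proper affine subspaces cannot cover a product of copies
of $\Z$ and $\N$. Hence the condition holds identically for some
$f(\bb)=D\bb+\bd$. Then the inactive columns of $D$ vanish. If $D^+$ and $D^-$
are the blocks of active columns belonging to $B$ and $-B$, then
\[ (D^+-D^-)B=\mathrm{Id},\qquad D^+\bu+D^-(\bw-\bone-\bu)+\bd=\bzero. \]
It follows that $\bu=-B(D^-(\bw-\bone)+\bd)$. So the task is covered by an
affine map that depends only on $f$ and the active rows. Therefore at least
$G(B)$ elements of $\mathcal F$ arise for each $(j_1,\dots,j_n)$.

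Finally, $D^+-D^-$ is invertible, so for each $i$ one of the two corresponding
active columns of $D$ is non-zero. Thus $f$ determines $(j_1,\dots,j_n)$.
\end{proof}

Free vectors with product of order $\Delta$ come in about $\log^{n-1}\Delta$
different shapes. We must show that one affine map cannot be useful for many
shapes at once. A map such as $u=w/2$ does cover tasks of all magnitudes, so we
discard ratios $u/w$ that are close to a simple fraction. Let $\Delta\ge2$ and
$Q=\lceil\ln\Delta\rceil$. Call a pair of integers $(w,u)$ with
$0\le u<w\le\Delta$ \emph{generic} if
\[ \Bigl|\frac uw-\frac\alpha q\Bigr|\ge\frac1{16q^3}
   \qquad\text{for all }\alpha\in\Z\text{ and }q\in[Q]. \]

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item[(i)] If $8Q^2\le w\le\Delta$, then $(w,u)$ is generic for at least $w/2$
values of $u$.
\item[(ii)] For all $\rho,\tau\in\R$, the sum of $1/w$ over the generic pairs
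on the line $u=\rho w+\tau$ is at most $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The ratios in $[0,1]$ excluded by $q$ form $q+1$ intervals of total length
$1/(8q^2)$. So at most $\sum_{q\le Q}(w/(8q^2)+q+1)\le w/4+2Q^2\le w/2$ values
of $u$ are excluded.

(ii) We may assume that the line contains two generic pairs. Then
$\rho=\alpha/q$ in lowest terms, with $q\ge1$. Let $(w_0,u_0)$ and $(w_1,u_1)$
be the generic pairs on the line with the least and the greatest first
coordinate. All integral points on the line have $w\equiv w_0\pmod q$. Hence
the sum is at most $1+q^{-1}\ln(w_1/w_0)$. If $q>Q$, this is at most $2$. If
$q\le Q$, then
\[ \frac1{16q^3}\le\Bigl|\frac{u_1}{w_1}-\frac{u_1-u_0}{w_1-w_0}\Bigr|
   =\frac{|u_0w_1-u_1w_0|}{w_1(w_1-w_0)}\le\frac{w_0}{w_1-w_0}. \]
So $w_1/w_0\le1+16q^3\le17^q$, and the sum is at most $1+\ln17<4$.
\end{proof}

\begin{lemma}\label{lem:B}
If $\Delta$ is large in terms of $n$, there is a matrix $B$ with
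$\Delta(B)\le\Delta$ and $G(B)=\Omega(\Delta\log^{n-1}\Delta)$.
\end{lemma}
\begin{proof}
Take a prime $p$ with $\Delta/2<p\le\Delta$. Put
$L=\lfloor\log p\rfloor-2n-1$ and $T=\lfloor L/(4n^2)\rfloor$. For large
$\Delta$ we have $2^T\ge\max(8Q^2,2T^{n-1})$. A \emph{scale} is a vector
$(k_1,\dots,k_n)\in\N^n$ with sum $L$ such that $(2i-1)T\le k_i<2iT$ for $i<n$.
There are $T^{n-1}$ scales. Each has $k_n\ge(2n-1)T$, and hence $k_1\ge T$ and
$k_{i+1}-k_i\ge T$ for all $i<n$. The \emph{cell} of a scale is the set of the
$2^L$ integral vectors $\bw$ with $2^{k_i}\le w_i<2^{k_i+1}$ for all $i$.

\emph{Choice of the lattice.} Let the first $n-1$ rows of $B$ be those of the
identity matrix, and let the last row be $(c_1,\dots,c_{n-1},p)$. The $c_i$ are
independent and uniform in $\{0,\dots,p-1\}$. Then $\Delta(B)=p$ and
\[ B\Z^n=\Bigl\{\bz\in\Z^n\Bigm| z_n\equiv\sum_{i<n}c_iz_i\pmod p\Bigr\}. \]
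For a given scale, the box $|z_i|<2^{k_i+1}$ contains at most $4^n2^L\le p/2$
integral points. Their entries have absolute value below $p$, so each non-zero
one lies in $B\Z^n$ with probability at most $1/p$. Thus, with probability at
least $1/2$, all vectors in the cell are free. Call the scale \emph{good} in
this case. We fix $B$ so that at least half of the scales are good.

\emph{Weights.} Consider the tasks $(\bw,\bu)$ in which $\bw$ lies in the cell
of a good scale and all pairs $(w_i,u_i)$ are generic. Give such a task the
weight $1/(w_1\cdots w_n)$. By Lemma~\ref{lem:generic}(i), each $\bw$
contributes at least $2^{-n}$. So the total weight is at least
$2^{L-n-1}T^{n-1}=\Omega(\Delta\log^{n-1}\Delta)$. It suffices to show that an
affine map $g=(g_1,\dots,g_n)$ covers weight at most $4^n$.

Suppose that each $g_i$ depends only on $w_1,\dots,w_i$. Once
$w_1,\dots,w_{i-1}$ are fixed, the pairs $(w_i,u_i)$ of covered tasks lie on
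one line. Summing over $w_n$, then over $w_{n-1}$, and so on,
Lemma~\ref{lem:generic}(ii) bounds the covered weight by $4^n$.

Otherwise, some $g_i$ has a non-zero coefficient at $w_j$ with $j>i$. A covered
task is then determined by $u_i$ and the entries of $\bw$ other than $w_j$. In
one scale, there are thus at most $2^{k_i+1}2^{L-k_j}\le2^{L+1-T}$ covered
tasks, each of weight at most $2^{-L}$. Over all scales, the covered weight is
at most $2^{1-T}T^{n-1}\le1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:pip}]
Let $\ell\ge2n$. Apply Lemma~\ref{lem:tasks} with $t=\lfloor\ell/(2n)\rfloor$,
adding zero rows to reach $\ell$ rows. We have $\Delta(A)=\Delta(B)$. If
$\Delta$ is large, take $B$ from Lemma~\ref{lem:B}, and otherwise take the
identity matrix. In both cases, $\Omega(\ell^n\Delta(\log2\Delta)^{n-1})$ maps
are needed.

Now let $d=\ell-n<n$. Form the block diagonal matrix whose blocks are the
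$2d\times d$ matrix just constructed for dimension $d$ and the identity matrix
of order $n-d$. It has $\ell$ rows, rank $n$, and subdeterminants bounded by
$\Delta$. Any maps that solve it also solve the first block, after setting the
last $n-d$ arguments to zero and keeping the first $d$ values. Hence
$\Omega(\Delta(\log2\Delta)^{d-1})$ maps are needed. Since $\ell^n=O(1)$ here,
this is the claimed bound.
\end{proof}

\section{Eliminating several blocks}\label{sec:blocks}

Throughout this section, $k\ge2$ is fixed.

\subsection{The upper bound in Theorem~\ref{thm:blocks}}\label{sec:blocks-upper}
As in~\cite{RL78,Wei90}, we track the linear forms and the moduli separately
from the size of the formula. Let $n=O(\nu)$, with $2\le n\le N$, bound the
number of variables. We eliminate the blocks from the inside out
using~\eqref{eq:qe}, reading $\forall$ as $\neg\exists\neg$. For the current
quantifier-free formula, let
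\begin{itemize}
\item $h$ bound the number of linear forms in its inequalities;
\item $a\ge1$ bound the coefficients of these forms;
\item $m$ be a common multiple of its moduli;
\item $S\ge N$ bound its unary size.
\end{itemize}

Consider a block of $n'\le n$ variables and put $\beta=\binom{h+n}{n'}$. The
rows of a basis $I$ come from distinct forms, so there are at most $\beta$
possibilities for the set of these forms. This set determines the matrix $E$
and the number $q\le(na)^n$ of the test term. It therefore determines what
becomes of each old form. Every new modulus is $q$, or $q$ times an old
modulus. Moreover $\mu\le m^n$, so candidates have $|r_i|\le(Sm)^{O(n)}$.
Hence the new formula has the parameters
\[ h'\le\beta h,\qquad a'\le(na)^{O(n)},\qquad m'\le m\,(na)^{n\beta},
   \qquad S'\le(Sm)^{O(n^2)}, \]
and it can be computed in time polynomial in the last bound.

Initially $h=O(\nu)$ and $a,m,S\le2^{O(N)}$. We use $\beta\le2^{h+n}$ in the
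first round and $\beta\le(h+n)^n$ afterwards. By induction, after
$j\in[k]$ rounds we have
\[ h\le2^{O(\nu^j)},\qquad \log a\le N^{O(1)},\qquad \log m\le2^{O(\nu^j)},
   \qquad \log S\le N^{O(1)}2^{O(\nu^{j-1})}. \]
For $j=k\ge2$, the last bound is $2^{O(\nu^{k-1})}$.\qed

\subsection{The lower bound in Theorem~\ref{thm:blocks}}
We define bounded multiplication by the method of Fischer and
Rabin~\cite{FR74}, which F\"urer~\cite{Fur82} adapted to bounded alternation.
To match the upper bound, each level of the construction must cost only one
block. We achieve this by keeping both a $\Sigma_j$- and a $\Pi_j$-definition.
For a parameter $n\ge2$, let $U_j=2^{n^j}$ and
\[ P_j(\beta,z,x,y)\iff \beta=U_j\ \wedge\ 0\le z\le\beta\ \wedge\ y=zx. \]

\begin{lemma}\label{lem:mult}
For fixed $j\ge1$, the relation $P_j$ has a $\Sigma_j$-definition and a
$\Pi_j$-definition of size $O(n\log n)$.
\end{lemma}
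\begin{proof}
As $U_0=2$, the relation $P_0$ has a quantifier-free definition of constant
size. Let $j\ge1$ and $\gamma=U_{j-1}$, so that $U_j=\gamma^n$. Then
$P_j(\beta,z,x,y)$ holds if and only if $z\le\beta$ and there are digits
$d_1,\dots,d_n\in\{0,\dots,\gamma\}$ for which the recurrences
\[ \beta_i=\gamma\beta_{i-1},\qquad z_i=\gamma z_{i-1}+d_i,\qquad
   y_i=\gamma y_{i-1}+d_ix \]
lead from $(\beta_0,z_0,y_0)=(1,0,0)$ to $(\beta_n,z_n,y_n)=(\beta,z,y)$.
Quantify existentially over $\gamma$, the digits, the intermediate values and
the $4n$ products. What remains are $O(n)$ linear constraints and $4n$
conditions $P_{j-1}(\bv_i)$, which also enforce the value of $\gamma$ and the
range of the digits. For $j=1$ we write these conditions out. For $j\ge2$ we
replace them by
\[ \forall\bv\colon\Bigl(\bigvee_i\bv=\bv_i\Bigr)\to P_{j-1}(\bv), \]
with a single copy of the $\Pi_{j-1}$-definition. This gives a
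$\Sigma_j$-definition. Inserting it into
\[ 0\le z\le\beta\ \wedge\ \forall\beta',z',y'\colon
   P_j(\beta',z',x,y')\to\bigl(\beta'=\beta\wedge(z'=z\to y'=y)\bigr) \]
gives a $\Pi_j$-definition. Both have $O(n)$ symbols, and each variable name
takes $O(\log n)$ letters.
\end{proof}

Put $U=U_{k-1}$. The $\Sigma_{k-1}$-formula
\[ R(y,q,r)=\bigl(0\le r<q\wedge\exists\beta,x\colon P_{k-1}(\beta,q,x,y-r)\bigr) \]
says that $1\le q\le U$ and $r=y\bmod q$. Therefore
\[ \exists u\colon0<u\le y\wedge\forall q,r\colon\bigl(R(u,q,r)\to r=0\bigr) \]
is, in prenex form, a $\Sigma_k$-formula of size $O(n\log n)$. It defines
$y\ge M$, where $M=\lcm(1,\dots,U)$. Nair~\cite{Nai82} showed that
$\lcm(1,\dots,U)\ge2^U$ for all $U\ge7$.

We conclude as in~\cite{Wei97}. Suppose that all constants in a quantifier-free
equivalent have absolute value below $M-1$. Then its inequalities are constant
on $y\ge M-1$. If $m$ is a common multiple of its moduli, it cannot distinguish
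$M-1$ from $M-1+m$, which is absurd. So its unary size is at least $2^U-1$.
Choosing $n=\Theta(N/\log N)$ proves the bound.\qed

\subsection{Proof of Theorem~\ref{thm:binary}}
We encode bit strings by residues modulo primes, as is done for related
hardness results in~\cite{Haa14,ABCZ25}. We use three standard facts,
see~\cite{Vol99}. Iterated addition and comparison of binary integers have
Boolean formulas of polynomial size. The output bits of a logspace computable
function have Boolean formulas of quasi-polynomial size. Finally,
$3$-colourability is $\NP$-complete under logspace reductions.

\begin{lemma}\label{lem:col}
For large $n$, there is a $\Sigma_k$-formula $\chi$ of size $O(n\log n)$ with
the following property. If $\chi$ has a quantifier-free equivalent of size $S$,
then $3$-colourability of graphs with $\lfloor U^{1/3}\rfloor$ vertices has a
Boolean formula of size $(S+U)^{O(1)}$.
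\end{lemma}
\begin{proof}
Let $\chi(y_0,y_1,y_2)$ be the prenex form of
\begin{multline*}
\exists x\ \forall q,u,u',c,c'\colon
\bigl(q\ge2\wedge R(y_0,q,0)\wedge R(y_1,q,u)\wedge R(y_2,q,u')\\
{}\wedge R(x,u,c)\wedge R(x,u',c')\bigr)\to\bigl(c\ne c'\wedge c\le2\wedge c'\le2\bigr).
\end{multline*}
As $R$ occurs only negatively, this is a $\Sigma_k$-formula. By Chebyshev's
bounds, we can assign distinct primes $p_i$ and $p_e$ from $(\sqrt U,U]$ to the
vertices $i$ and to the pairs $e$ of vertices. We do this so that every $p_e$
exceeds every $p_i$. By the Chinese remainder theorem, there are integers
$y_1$, $y_2$ and $Y_e$ with $O(U\log U)$ bits such that
\begin{itemize}
\item $y_1\equiv p_i$ and $y_2\equiv p_j\pmod{p_e}$ for each $e=\{i,j\}$ with $i<j$;
\item $Y_e$ is $1$ modulo $p_e$ and $0$ modulo all other primes up to $U$.
\end{itemize}
Given a graph with edge indicators $\xi_e\in\{0,1\}$, put
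$y_0=1-\sum_e\xi_eY_e$. The divisors of $y_0$ in $[2,U]$ are exactly the $p_e$
with $\xi_e=1$, since these primes exceed $\sqrt U$. So $\chi(y_0,y_1,y_2)$
says that, for some $x$, the residues $x\bmod p_i$ form a proper $3$-colouring
of the non-isolated vertices. By the Chinese remainder theorem again, this
holds if and only if the graph is $3$-colourable.

Substitute $y_0,y_1,y_2$ into the quantifier-free equivalent. Each atom becomes
an inequality or a congruence in the bits $\xi_e$, with numbers of
$(S+U)^{O(1)}$ bits. After reducing its coefficients, a congruence is a
disjunction of at most $U$ equations. So every atom has a Boolean formula of
size $(S+U)^{O(1)}$.
\end{proof}

Under the hypothesis of part~(i), Lemma~\ref{lem:col} gives
$S\ge2^{U^{\Omega(1)}}=2^{2^{\Omega(n^{k-1})}}$, as required. For the ``only
if'' direction of part~(ii), let a number $v$ of vertices be given. Take the
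least admissible $n$ with $U\ge v^3$. Then $n=O(\log v)$, so $U$ and
$S=2^{n^{O(1)}}$ are quasi-polynomial in $v$. Hence $3$-colourability, and with
it all of $\NP$, has Boolean formulas of quasi-polynomial size.

Conversely, suppose that $\NP$ has such formulas. Then so does each level of
the polynomial hierarchy. Indeed, by induction, one can insert the input into
the formula for the inner predicate and pass the result to a formula for
satisfiability.

Let $\Phi(\by)$ be a $\Sigma_k$-formula of size $N$, and let $\psi$ be its
equivalent from Section~\ref{sec:blocks-upper}. Each round multiplies a modulus
by just one determinant. So the bounds obtained there give a number
$T=2^{N^{O(1)}}$, with $T\ge\max(N,7)$, for which the following hold.
\begin{itemize}
\item The inequalities of $\psi$ use at most $T$ linear forms. Their
coefficients, and all moduli of $\psi$, are bounded by $T$.
\item All constants of $\psi$ are bounded by $C=2^{T-2}$.
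\item If a block of $\Phi$ has a witness, or a counterexample in the universal
case, then it has one whose entries have at most $T$ more bits than the longest
free or outer variable. This is because a test term provides one.
\end{itemize}
Let $\mathcal A$ consist of the atoms $f(\by)\le C$ and $f(\by)\le-C-1$ for the
above forms $f$, and the atoms $y_i\equiv r\pmod q$ for $0\le r<q\le T$. Their
truth values determine all congruences of $\psi$. They also determine whether
$f(\by)$ lies below, inside or above $[-C,C]$. In the middle case they
determine $f(\by)$ itself, because $\lcm(1,\dots,T)\ge2^T>2C$. Hence they
determine $\Phi(\by)$.

It follows that $\Phi(\by)$ is the following Boolean function of the truth
values $\tau$ of the atoms in $\mathcal A$: is there a vector $\by'$ that gives
these atoms the values $\tau$ and satisfies $\Phi(\by')$? If some $\by'$ gives
the values $\tau$, then one with $T^{O(1)}$ bits does. This holds because a
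solvable integer program has a solution of polynomial bit length~\cite{vzGS78}.
By the third item, the $j$-th block of $\Phi$ can then be restricted to numbers
with $jT$ further bits. The question is thus an instance of a fixed problem in
$\Sigma_k^{\mathsf p}$. The instance has length $T^{O(1)}$, and only the bits
of $\tau$ vary in it. So the function has a Boolean formula of size
$2^{(\log T)^{O(1)}}=2^{N^{O(1)}}$. Replacing its inputs by the atoms of
$\mathcal A$, each of size $T^{O(1)}$, yields the desired quantifier-free
equivalent of $\Phi$.\qed

\end{document}
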